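\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}

\title[The Moser-Trudinger inequality for higher complex Sobolev spaces]
{A short proof of the Moser-Trudinger inequality for higher complex Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the Moser-Trudinger inequality of Do and
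Nguyen for the higher complex Sobolev spaces $W^*_q$. The proof also reaches the
critical exponent $2^q$, which they left open.
\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020}: 32U05, 32W20, 46E35.

\tableofcontents

\section{Introduction}

This paper concerns the exponential integrability of functions in the higher complex
Sobolev spaces. The first of these spaces was introduced by Dinh-Sibony \cite{DS} for
the needs of complex dynamics and was developed by Vigny \cite{Vig}. It also serves as
a space of test functions for Monge-Amp\`ere measures with H\"older continuous
potentials \cite{DKN,DMV}. The higher spaces are obtained by iterating its defining
inequality. They were studied by Do-Nguyen \cite{DoN}, who attribute the definition to
Dinh.

Let $\B$ be the unit ball of $\C^k$ and $\omega=\ddc|z|^2$. We abbreviate
plurisubharmonic to psh, and write $\|\ddc u\|=\int_\B\ddc u\wedge\omega^{k-1}$ for a
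psh function $u$ on $\B$.

\begin{definition}[\cite{DoN}]
Let $q\geq1$ be an integer. A real function $\varphi_0=\varphi$ belongs to $W^*_q(\B)$
if there are psh functions $\varphi_1,\ldots,\varphi_q$ on $\B$ such that
$$\varphi_{j-1}\in W^{1,2}(\B),\qquad
d\varphi_{j-1}\wedge\dc\varphi_{j-1}\leq\ddc\varphi_j,\qquad
\|\ddc\varphi_j\|<\infty\qquad(1\leq j\leq q).$$
Such a $q$-tuple is called a defining sequence of $\varphi$. Taking the infimum over
these sequences, one sets
$$\|\varphi\|_{*,q}=\|\varphi\|_{L^2(\B)}+\inf\sum_{j=1}^q\|\ddc\varphi_j\|^{1/2^j}.$$
\end{definition}

In Section~\ref{sec:2}, we prove a pointwise inequality between the regularizations of
two consecutive terms of a defining sequence. In Section~\ref{sec:3}, we deduce the
following theorem from it.

\begin{theorem}\label{thm:main}
Let $q\geq1$, $\beta\in(0,1)$, and let $K\subset\B$ be compact. There are constants
$c_1,c_2>0$, depending only on $k,q,K,\beta$, such that
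$$\int_K e^{c_1|\varphi|^\alpha}\,\ddc v_1\wedge\cdots\wedge\ddc v_k\leq c_2$$
for all $\alpha\in[1,2^q]$, all $\varphi\in W^*_q(\B)$ with $\|\varphi\|_{*,q}\leq1$,
and all psh functions $v_1,\ldots,v_k$ on $\B$ with $\|v_j\|_{\mathscr C^\beta}\leq1$.
\end{theorem}

Taking for $v_j$ a small multiple of $|z|^2$ gives the inequality for the Lebesgue
measure. As in \cite{DoN}, $\varphi$ is given its canonical value at each Lebesgue
point. The remaining points form a pluripolar set by Vigny-Vu \cite{VV}, so the
integral is well defined. We do not depend on that result, since
Proposition~\ref{prop:Lebesgue} shows directly that these points are negligible for the
measure in the theorem.

For $q=1$, Theorem~\ref{thm:main} is due to Dinh-Marinescu-Vu \cite{DMV}, who used
slicing and Moser's inequality in the plane. N.~C.~Nguyen \cite[Section 8]{Ng} has
since simplified their reduction to dimension one. For general $q$ and $\alpha<2^q$, it
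is \cite[Theorem 1.2]{DoN}. The proof there extends the method of \cite{VV}. Three
families of integral estimates, proved by nested inductions, are used to build from
extremal functions a psh function $u$ with $|\varphi|^\alpha\leq-u$. The exponential
estimate of Dinh-Nguy\^en-Sibony \cite{DNS} is then applied to $u$. The case
$\alpha=2^q$ is raised as a question in \cite[Example 3.8]{DoN}, and to our knowledge
it is new for $q\geq2$.

We proceed differently. Let $D_rf$ be the difference between the regularizations of $f$
at the radii $r$ and $r^2$. Our main observation is that
$$d\varphi\wedge\dc\varphi\leq\ddc\psi\quad\Longrightarrow\quad
(D_{r^2}\varphi)^2\leq2D_r\psi.$$
Applied $q$ times, it bounds each term of a telescoping series for $\varphi$ by the
$2^q$-th root of some $D_r\varphi_q$. Since $\varphi_q$ is psh, $D_r\varphi_q$ is
$O(\log(1/r))$ pointwise, and its integral is at most a power of $r$. The first bound
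controls the head of the series and the second controls its tail. Apart from basic
properties of psh functions and of Bedford-Taylor products, the only tool is the
Chern-Levine-Nirenberg inequality. We use no capacity, no Skoda-type estimate and no
Moser-Trudinger inequality in lower dimension. On the other hand, we do not recover the
psh majorant of \cite[Theorem 3.7]{DoN}, which is of independent interest.

The earlier results closest to the displayed implication are those of Li \cite{Li},
Guedj-Guenancia-Zeriahi \cite{GGZ} and Vu \cite{Vu}, where a modulus of continuity of
$\psi$ yields one for $\varphi$. The integral bound for $D_r\varphi_q$ is a case of the
known H\"older continuity of these measures on psh functions. We prove it in full by
the smoothing argument of \cite{DNS,DiN}, which is also used in \cite{DMV}. Cutting at
a scale adapted to the level is a classical way to obtain exponential integrability;
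compare Hedberg \cite{Hed}.

\section{Higher complex Sobolev spaces and regularization}\label{sec:2}

In this section, we fix notation for convolutions and prove the key inequality.

\subsection{Regularization}

Write $\B_r=\{|z|<1-r\}$ for $0<r<1$, and let $d\xi$ denote the Lebesgue measure. Fix a
smooth function $\rho\geq0$ on $\mathbb R$ which vanishes on $[1,\infty)$ and satisfies
$\int_{\C^k}\rho(|\xi|^2)\,d\xi=1$. For $f\in L^1_{\rm loc}(\B)$ and $x\in\B_r$, put
$$M_rf(x)=\int_{\C^k}f(x+r\xi)\,\rho(|\xi|^2)\,d\xi,\qquad D_rf=M_rf-M_{r^2}f.$$
At a Lebesgue point $x$, $M_rf(x)$ tends to the canonical value $f(x)$ as $r\to0$.
Recall that if $u$ is psh, then $M_ru$ is smooth and psh, and $t\mapsto M_{e^{-t}}u(x)$
is convex and decreases to $u(x)$. In particular, $D_ru\geq0$.

\subsection{The key inequality}

\begin{lemma}\label{lem:key}
Let $\varphi\in W^{1,2}(\B)$ and let $\psi$ be a psh function on $\B$ with
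$d\varphi\wedge\dc\varphi\leq\ddc\psi$. Then on $\B_r$ we have
$$|M_{r^2}\varphi-M_s\varphi|^2\leq2D_r\psi\quad\text{for }r^4\leq s\leq r^2.$$
In particular, $(D_{r^2}\varphi)^2\leq2D_r\psi$.
\end{lemma}

\begin{proof}
The hypothesis is preserved by regularization (\cite[Lemma 5]{Vig}). Indeed, for a
constant vector field $Z$ of type $(1,0)$, the Cauchy-Schwarz inequality gives
$|ZM_\varepsilon\varphi|^2\leq M_\varepsilon|Z\varphi|^2\leq
Z\overline ZM_\varepsilon\psi$. The conclusion passes to the limit as
$\varepsilon\to0$, so we may assume that $\varphi$ and $\psi$ are smooth.

Fix $x\in\B_r$ and put $T=\log(1/r)$. For $t\geq T$, let $a(t)=M_{e^{-t}}\varphi(x)$
and $b(t)=M_{e^{-t}}\psi(x)$. For $|\xi|\leq1$, pull back the hypothesis by the
holomorphic map $t+iy\mapsto x+e^{-t-iy}\xi$. This gives
$$\big|\partial_t\,\varphi(x+e^{-t-iy}\xi)\big|^2\leq
(\partial_t^2+\partial_y^2)\,\psi(x+e^{-t-iy}\xi).$$
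Integrate against the probability measure $\rho(|\xi|^2)\,d\xi$. This measure is
rotation invariant, so the averages do not depend on $y$, and the Cauchy-Schwarz
inequality yields
$$(a')^2\leq b''.$$
As $b$ is convex and non-increasing, we obtain for $2T\leq t\leq4T$
\[|a(t)-a(2T)|^2\leq2T\int_{2T}^{4T}b''\leq-2T\,b'(2T)\leq2\big(b(T)-b(2T)\big).\]
This is the assertion with $s=e^{-t}$.
\end{proof}

\section{Moser-Trudinger inequalities}\label{sec:3}

In this section, we estimate $D_ru$ for a psh function $u$ and then prove
Theorem~\ref{thm:main}.

\subsection{Set up}

Let $K$ and $v_1,\ldots,v_k$ be as in the theorem, and put
$\mu=\ddc v_1\wedge\cdots\wedge\ddc v_k$. Fix $\delta\in(0,1/4)$ with
$K\subset\B_{4\delta}$. The symbol $\lesssim$ stands for an inequality up to a factor
depending only on $k,q,K,\beta$.

Products of the currents $\ddc h$, with $h$ bounded and psh, are local, symmetric and
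multilinear \cite{BT}. They satisfy the Chern-Levine-Nirenberg inequality
\cite[Chapter III, (3.3)]{Dem}: if $L$ is a compact subset of an open set $U$, $S$ is a
positive closed $(p,p)$-current on $U$ of mass $\|S\|_U$, and $h_1,\ldots,h_{k-p}$ are
bounded psh functions on $U$, then
\begin{equation}\label{eq:CLN}
\int_LS\wedge\ddc h_1\wedge\cdots\wedge\ddc h_{k-p}\leq
C_{L,U}\,\|S\|_U\prod_i\|h_i\|_{L^\infty(U)}.
\end{equation}
In particular, $\mu(K)\lesssim1$.

\subsection{Estimates}

\begin{lemma}\label{lem:psh}
Let $u$ be psh on $\B$ with $\|\ddc u\|\leq2$, and let $\gamma=\beta/(k+1)$. For
$0<r\leq\delta$,
\begin{itemize}
\item[(1)] $D_ru\lesssim\log(1/r)$ on $\B_\delta$;
\item[(2)] $\int_{\B_\delta}D_ru\;\omega^k\lesssim r^2$;
\item[(3)] $\int_KD_ru\,d\mu\lesssim r^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\eta(\xi)=\frac12\int_{|\xi|^2}^\infty\rho$ is smooth, non-negative and
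supported in $\overline\B$, and $\nabla\eta=-\rho(|\xi|^2)\,\xi$. For $x\in\B_\delta$
and $0<s\leq\delta$, an integration by parts gives
$$s\,\partial_sM_su(x)=s^{2-2k}\int\eta\Big(\frac{z-x}{s}\Big)\,\Delta u(dz).$$
The measure $\Delta u$ has mass $\lesssim1$. So this quantity is $\lesssim1$ for
$s=\delta$, and hence for all $s\leq\delta$, because $M_su(x)$ is convex in $\log s$.
By Fubini's theorem, its integral over $x\in\B_\delta$ is $\lesssim s^2$. Integrating
these two bounds against $ds/s$ over $[r^2,r]$ gives (1) and (2).

For (3), choose $P=A|z|^2-A'$ with $A>0$ such that $P<-1$ on $\B_{4\delta}$ and $P>1$
outside $\B_{3\delta}$. Replacing $v_j$ by $\max(v_j,P)$ does not change $\mu$ near
$K$. We may therefore assume that $v_j=P$ outside $\B_{3\delta}$, now with
$\|v_j\|_{\mathscr C^\beta}\lesssim1$. For $0<\varepsilon\leq\delta$, the function
$M_\varepsilon P-P$ is a constant of size $O(\varepsilon^2)$. Subtract this constant
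from $M_\varepsilon v_j$ to get a smooth psh function $w_j$ on $\B_\delta$. With
$L=\overline{\B_{2\delta}}$, we have
$$w_j=v_j\ \text{ outside }L,\qquad|v_j-w_j|\lesssim\varepsilon^\beta,\qquad
\ddc w_j\lesssim\varepsilon^{-2}\omega.$$
Setting $T_j=\bigwedge_{i<j}\ddc w_i\wedge\bigwedge_{i>j}\ddc v_i$, we can write
$$\mu=\ddc w_1\wedge\cdots\wedge\ddc w_k+\sum_{j=1}^k\ddc(v_j-w_j)\wedge T_j.$$
The function $D_ru$ is smooth and non-negative on $\B_\delta$, and $v_j-w_j$ is
supported in $L$. Integration by parts thus gives
$$\int_LD_ru\,d\mu=\int_LD_ru\;\ddc w_1\wedge\cdots\wedge\ddc w_k
+\sum_{j=1}^k\int_L(v_j-w_j)\,\ddc(M_ru-M_{r^2}u)\wedge T_j.$$
The first term is $\lesssim\varepsilon^{-2k}r^2$ by (2). The positive closed forms
$\ddc M_ru$ and $\ddc M_{r^2}u$ have mass at most $2$ on $\B_\delta$, so the sum is
$\lesssim\varepsilon^\beta$ by \eqref{eq:CLN}. Taking
$\varepsilon=\delta r^{1/(k+1)}$ proves (3).
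\end{proof}

\subsection{Bounding by a series}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|\varphi|^\alpha\leq1+|\varphi|^{2^q}$, it is enough to treat $\alpha=2^q$.
Choose a defining sequence with $\|\ddc\varphi_q\|\leq2$. For $n\geq0$, put
$$r_n=\delta^{2^n},\qquad g_n=(D_{r_n}\varphi_q)^{1/2^q}.$$
As $r_{n+1}=r_n^2$, Lemma~\ref{lem:key} gives
$\frac12|D_{r_{n+1}}\varphi_{j-1}|\leq(\frac12D_{r_n}\varphi_j)^{1/2}$ on $K$ for
$1\leq j\leq q$. Applying this $q$ times, we get
\begin{equation}\label{eq:step}
|M_{r_{n+q}}\varphi-M_{r_{n+q+1}}\varphi|=|D_{r_{n+q}}\varphi|\leq2g_n
\quad\text{on }K.
\end{equation}
By Lemma~\ref{lem:psh} and H\"older's inequality, with
$\sigma=2^{-q}\gamma\log(1/\delta)>0$,
\begin{equation}\label{eq:gn}
g_n\lesssim2^{n/2^q}\ \text{ on }K,\qquad\int_Kg_n\,d\mu\lesssim e^{-\sigma2^n}.
\end{equation}

We also have $|M_{r_q}\varphi|\lesssim\|\varphi\|_{L^2}\leq1$ on $K$. Sum
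\eqref{eq:step} over $n$, and use the first bound in \eqref{eq:gn} for $n<N$. At every
Lebesgue point in $K$ and for every $N\geq0$, we obtain
$$|\varphi|\lesssim2^{N/2^q}+R_N,\qquad\text{where }R_N=\sum_{n\geq N}g_n.$$
Hence there is a constant $C=C(k,q,K,\beta)$ such that $|\varphi|^{2^q}\leq C2^N$
wherever $R_N\leq1$. The second bound in \eqref{eq:gn} now gives
$$\mu\big(K\cap\{|\varphi|^{2^q}>C2^N\}\big)\leq\int_KR_N\,d\mu\lesssim
e^{-\sigma2^N}.$$
With $c_1=\sigma/(4C)$, we conclude that
\[\int_Ke^{c_1|\varphi|^{2^q}}d\mu\lesssim
1+\sum_{N\geq0}e^{c_1C2^{N+1}-\sigma2^N}
=1+\sum_{N\geq0}e^{-\sigma2^{N-1}}\lesssim1.\qedhere\]
\end{proof}

The same estimates justify the convention made after Theorem~\ref{thm:main}, without
appeal to \cite{VV}.

\begin{proposition}\label{prop:Lebesgue}
In the setting of Theorem~\ref{thm:main}, $\mu$-almost every $x\in K$ is a Lebesgue
point of $\varphi$.
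\end{proposition}

\begin{proof}
For $\mu$-almost every $x\in K$, we have $\sum g_n(x)<\infty$ by \eqref{eq:gn}, and
$\varphi_1(x)>-\infty$ because $\mu$ does not charge pluripolar sets \cite{BT}. Fix such
an $x$. By \eqref{eq:step}, $M_{r_n}\varphi(x)$ has a finite limit. Since
$D_{r_n}\varphi_1(x)\to0$, Lemma~\ref{lem:key} shows that $M_s\varphi(x)$ has the same
limit as $s\to0$. Poincar\'e's inequality and $|\nabla\varphi|^2\leq\Delta\varphi_1$
give
$$s^{-2k}\int_{B(x,s)}|\varphi-M_s\varphi(x)|^2\,\omega^k\lesssim
s^{2-2k}\,\Delta\varphi_1\big(B(x,s)\big).$$
The right side tends to a multiple of the Lelong number of $\varphi_1$ at $x$, which is
zero because $\varphi_1(x)>-\infty$.
\end{proof}

\begin{example}[Sharpness, after {\cite[Example 3.8]{DoN}}]
For $0<\tau<1$, the function $f_\tau=-(1-\log|z_1|)^\tau$ is psh on $\B$ and
$\|\ddc f_\tau\|<\infty$. If $\tau<1/2$, then $df_\tau\wedge\dc f_\tau$ is a positive
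multiple of $\ddc f_{2\tau}$. So $f_\tau\in W^*_q(\B)$ for $\tau<2^{-q}$. Given
$\alpha>2^q$, we can choose such a $\tau$ with $\alpha\tau>1$. Then
$e^{c|f_\tau|^\alpha}$ is not Lebesgue integrable near $0$ for any $c>0$.
\end{example}

\subsection{Global setting}

Now let $(X,\omega)$ be a compact K\"ahler manifold of dimension $k$. The space
$W^*_q(X)$ of \cite{DoN} is defined as before, with quasi-psh functions $\varphi_j$ and
constants $a_j\geq0$ such that
$d\varphi_{j-1}\wedge\dc\varphi_{j-1}\leq a_j\omega+\ddc\varphi_j$. In the definition of
$\|\varphi\|_{*,q}$, the mass $\|\ddc\varphi_j\|$ is replaced by $a_j$. We obtain
\cite[Theorem 3.10]{DoN} together with its critical case.

\begin{corollary}
Let $q\geq1$ and $\beta\in(0,1)$. There are constants $c_1,c_2>0$, depending only on
$X,\omega,q,\beta$, such that
$$\int_Xe^{c_1|\varphi|^{2^q}}(\omega+\ddc v_1)\wedge\cdots\wedge(\omega+\ddc v_k)
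\leq c_2$$
for all $\varphi\in W^*_q(X)$ with $\|\varphi\|_{*,q}\leq1$ and all $\omega$-psh
functions $v_j$ with $\|v_j\|_{\mathscr C^\beta}\leq1$.
\end{corollary}

\begin{proof}
We may take $a_j\leq2$. Cover $X$ by finitely many compact subsets of coordinate balls,
on each of which $\omega=\ddc h$ with $h$ smooth up to the boundary. On such a ball,
$\psi_j=\varphi_j+3h$ satisfies
$\ddc\psi_j\geq\omega+d\varphi_{j-1}\wedge\dc\varphi_{j-1}$. Hence, for a constant $A$
depending only on $h$,
$$d\varphi\wedge\dc\varphi\leq\ddc\psi_1,\qquad
d\psi_{j-1}\wedge\dc\psi_{j-1}\leq A\,\ddc\psi_j\quad(2\leq j\leq q).$$
The functions $A^{2^{j-1}-1}\psi_j$ therefore form a defining sequence of $\varphi$ on
the ball. Their masses are uniformly bounded, since
$\int_X(3\omega+\ddc\varphi_j)\wedge\omega^{k-1}=3\int_X\omega^k$. It remains to apply
Theorem~\ref{thm:main} to fixed small multiples of $\varphi$ and of $v_j+h$.
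\end{proof}

\end{document}
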